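\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Pb}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[The Nevanlinna parametrization outside the disk]{The Nevanlinna
parametrization on Riemann surfaces and in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the unit disk, the solutions of an indeterminate interpolation problem
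are given by a linear fractional formula with a free parameter. We determine
what becomes of this description on finite Riemann surfaces and on bounded
domains in $\C^d$, by classifying the solution sets of finite
Nevanlinna--Pick problems up to biholomorphic equivalence. On a surface the
complete invariant is a representation of the fundamental group in
$\Aut\D$. A free parameter exists exactly when this representation has a
fixed point. For generic data this fails on every surface other than a disk
or an annulus. For $d\ge2$ the solution set determines the data, and a free
parameter exists only for constant data.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be the Schur class of the unit disk $\D$, that is, the closed unit
ball of $H^\infty(\D)$. By a theorem of Nevanlinna \cite{Ne}, if an
interpolation problem in $\cS$ has two solutions, then its solutions are
exactly the functions
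\begin{equation}
w(z)=T_z(\cE(z))=s_0(z)+\frac{s_1(z)s_2(z)\cE(z)}{1-s(z)\cE(z)},
\qquad \cE\in\cS,
\label{1.1}
\end{equation}
where the coefficients depend only on the data. The Abstract Interpolation
Problem of \cite{KKY} produces such a formula for many other problems in the
disk. Bolotnikov and Kheifets \cite{BK} used it for boundary conditions of
arbitrary order. We ask for the counterpart of \eqref{1.1} on other domains.

Throughout, $\Omega$ is either a bounded domain in $\C^d$ with $d\ge2$, or a
{\em finite Riemann surface}, that is, the interior of a compact connected
Riemann surface with nonempty border.

\begin{Pb}
Let $z_1,\ldots,z_k\in\Omega$ be distinct, let $n_1,\ldots,n_k$ be positive
integers, and let $f_0\in H^\infty(\Omega)$, $\|f_0\|<1$. Describe the
functions $f\in H^\infty(\Omega)$ with $\|f\|\le1$ such that $f-f_0$ vanishes
to order at least $n_i$ at $z_i$ for each $i$.
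\label{P}
\end{Pb}

Let $I$ be the ideal of functions vanishing to these orders. The solutions
form the norm closure of the {\em solution domain}
\begin{equation}
\fS=\{f\in f_0+I:\ \|f\|<1\},
\label{1.2}
\end{equation}
which is a bounded convex domain in the affine Banach space $f_0+I$. We call
the data {\em constant} if some constant function is a solution.

For $\Omega=\D$, formula \eqref{1.1} maps the open unit ball of
$H^\infty(\D)$ biholomorphically onto $\fS$. On other domains we admit much
more general formulas. They need not be linear fractional, pointwise or
one-to-one.

\begin{defn}
A {\em free parametrization} of $\fS$ is a holomorphic map $\Lambda$ from the
open unit ball $\mathcal B$ of some Banach space onto $\fS$ which has a
holomorphic right inverse $\sigma:\fS\to\mathcal B$ with
$\sigma(\Lambda(0))=0$.
\end{defn}

Suppose first that $\Omega$ is a finite Riemann surface. Let
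$\pi:\D\to\Omega$ be a universal covering map with covering group $\Gamma$.
This group is free of rank $g$, the genus of the double of $\Omega$. For a
plane domain, $g$ is the number of holes. Lifting the data by $\pi$ gives a
problem in $\D$, with infinitely many nodes if $g\ge 1$. Let $T_z$ be the
M\"obius maps describing its solutions as in \eqref{1.1}. For a homomorphism
$\rho:\Gamma\to\Aut\D$ put
$$
\cS_\rho=\{\cE\in\cS:\ \cE\circ\gamma=\rho(\gamma)\circ\cE\ \mbox{ for all }
\gamma\in\Gamma\}.
$$

\begin{thm}
Let $\Omega$ be a finite Riemann surface.
\begin{enumerate}
\item There is a homomorphism $\rho:\Gamma\to\Aut\D$, the {\em monodromy} of
Problem $\ref{P}$, such that $T_{\gamma(z)}=T_z\circ\rho(\gamma)^{-1}$. The
formula
\begin{equation}
f(\pi(z))=T_z(\cE(z)),\qquad\cE\in\cS_\rho,
\label{1.3}
\end{equation}
gives every solution of Problem $\ref{P}$ exactly once.
\item Let $\fS'$, $\Gamma'$, $\rho'$ belong to a second problem on a finite
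Riemann surface $\Omega'$. Then $\fS$ and $\fS'$ are biholomorphic if and only
if there are $\varphi,m\in\Aut\D$ with
\begin{equation}
\varphi\Gamma'\varphi^{-1}=\Gamma,\qquad
\rho'(\gamma)=m\,\rho(\varphi\gamma\varphi^{-1})\,m^{-1}\quad
(\gamma\in\Gamma').
\label{1.4}
\end{equation}
In terms of the parameters, the biholomorphic maps $\fS\to\fS'$ are exactly
the maps $\cE\mapsto m\circ\cE\circ\varphi$ with $\varphi,m$ as in
\eqref{1.4}.
\end{enumerate}
\label{T:A}
\end{thm}

Thus, however many nodes there are, the solution domain is determined by $g$
M\"obius maps. No holomorphic change of parameter can simplify it further.

\begin{thm}
Let $\Omega$ be a finite Riemann surface.
\begin{enumerate}
\item $\fS$ has a free parametrization if and only if $\rho(\Gamma)$ has a
common fixed point in $\D$. In that case $T$ can be normalized so that
$\rho(\gamma)$ is multiplication by a character $\chi(\gamma)$. Then
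\eqref{1.3} maps the $\chi$-automorphic functions of norm less than one
biholomorphically onto $\fS$.
\item If the data are not constant and $\fS$ has a free parametrization, then
the double of $\Omega$ carries a nonconstant meromorphic function of degree at
most $n_1+\dots+n_k$.
\item Let $g\ge2$, $k\ge2$ and $n_1=\dots=n_k=1$, and fix the nodes. The
vectors $(f_0(z_1),\ldots,f_0(z_k))$ for which $\fS$ has a free
parametrization lie in a proper real algebraic subset of $\C^k$.
\end{enumerate}
\label{T:B}
\end{thm}

On an annulus the monodromy is a single M\"obius map, and a free
parametrization exists exactly when this map is elliptic or the identity.

In several variables the solution domain retains all of the data.

\begin{thm}
Let $\Omega$ and $\Omega'$ be bounded domains of dimension at least two. The
biholomorphic maps $\fS\to\fS'$ are exactly the maps
$$
f\mapsto m\circ\alpha(f),
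$$
where $m\in\Aut\D$ and $\alpha:H^\infty(\Omega)\to H^\infty(\Omega')$ is an
algebra isomorphism such that $\alpha(I)=I'$ and $m\circ\alpha(f_0)\in\fS'$.
For balls and polydisks, $\alpha$ is composition with a biholomorphic map
$\Omega'\to\Omega$. The domain $\fS$ has a free parametrization if and only if
the data are constant.
\label{T:C}
\end{thm}

In particular, the number of interpolation conditions is a biholomorphic
invariant. So there is no analogue of a step of the Schur algorithm, which
removes one condition by a biholomorphic substitution.

These results rest on a theorem about arbitrary uniform algebras. Let $A$ be a
uniform algebra with Choquet boundary $\Ch A$, let $I\ne\{0\}$ be a closed
ideal, and let $f_0\in A$, $\|f_0\|<1$. Define $\fS$ by \eqref{1.2}, and put
$$
\partial=\{\xi\in\Ch A:\ h(\xi)\ne0\mbox{ for some }h\in I\}.
$$

\begin{thm}
Let $\Phi:\fS\to\fS'$ be a biholomorphic map between two such domains. Then
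there are a bijection $\tau:\partial'\to\partial$ and maps $m_\eta\in\Aut\D$
such that
\begin{equation}
\Phi(f)(\eta)=m_\eta\big(f(\tau\eta)\big)\qquad(f\in\fS,\ \eta\in\partial').
\label{1.5}
\end{equation}
\label{T:D}
\end{thm}

Solvability of Problem \ref{P} on finitely connected domains was settled by
Abrahamse \cite{Ab}. Recently Kheifets \cite{Kh} constructed, for automorphic
functions, the isometries and unitary colligations with which the method of
\cite{KKY} begins. The idea behind part (1) of Theorem \ref{T:A}, a functional
equation for Nevanlinna's parameter, goes back to Heins \cite{He1} in the case
of an annulus. Heins \cite{He2} also found problems on annuli for which the
values of the solutions at a point do not form a disk. For those examples this
excludes \eqref{1.1} with a free parameter, but it does not exclude other
formulas. For the Schur--Agler class of the polydisk, Ball and Trent \cite{BT}
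described by a Redheffer formula the solutions attached to one Agler
decomposition of the data; see also \cite{AM}.

When $f_0=0$ the set $\fS$ is a ball. Biholomorphic maps of balls were studied
in \cite{KU,BKU}, and $M$-structure was applied to biholomorphic maps in
\cite{DKT}. For the supremum norm, the link between peak points and
$L$-summands is classical \cite{HWW}. Our domains are in general not circular.
As in Royden's theorem on Teichm\"uller space \cite{Ro}, we recover the
underlying space from the Kobayashi norm on one tangent space.

Section 2 collects known facts. Theorem \ref{T:D} is proved in Section 3, and
Section 4 deduces a general criterion for a free parametrization. Sections 5,
6 and 7 contain the proofs of Theorems \ref{T:C}, \ref{T:A} and \ref{T:B}.
Section 8 extends \eqref{1.3} to the boundary problem of \cite{BK}. For
boundary nodes we prove only this formula and not the classification.

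\section{Preliminaries}

We regard a uniform algebra $A$ as an algebra of functions on its maximal
ideal space $K$. The following facts are standard \cite{Ga}. The set $\Ch A$
consists of the points whose only representing measure is the point mass.
Every function in $A$ attains its norm on $\Ch A$, and $\Ch A$ is dense in the
Shilov boundary. If $U$ is an open neighborhood of $\xi\in\Ch A$, there is
$p\in A$ with $p(\xi)=\|p\|=1$ and $|p|<1$ off $U$.

The bidual $A^{**}$ is a closed subalgebra of the commutative $C^*$-algebra
$C(K)^{**}$, and so it is again a uniform algebra. Multiplication there is
separately weak$^*$ continuous. Hence $I^{**}$ is a closed ideal of $A^{**}$.

\begin{lem}
Let $U$ be a neighborhood of $\xi\in\partial$ and let $\varepsilon>0$. There
is $y\in I$ with
\begin{equation}
y(\xi)=1,\qquad |y|<\varepsilon\mbox{ off }U,\qquad
|y|+|1-y|<1+\varepsilon\mbox{ on }K.
\label{2.1}
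\end{equation}
\label{L:peak}
\end{lem}

\begin{proof}
Take $h\in I$ with $h(\xi)=1$, and a small $\delta>0$. Shrink $U$ to an open
set on which $|h-1|<\delta$, and take $p$ as above. Let $\omega$ map $\D$
conformally onto the ellipse $|w|+|1-w|<1+\delta$, with $\omega(0)=0$ and
$\omega(r)=1$. Then $y=h\,\omega(rp^n)$ satisfies \eqref{2.1} if $\delta$ is
small and $n$ is large.
\end{proof}

Let $\delta_\xi\in I^*$ denote evaluation at $\xi$. Lemma \ref{L:peak} gives
\begin{equation}
\|a\delta_\xi+b\delta_{\xi'}\|\ge|a|\qquad(\xi\ne\xi'\mbox{ in }\partial).
\label{2.2}
\end{equation}

A unit vector $e$ of a Banach space will be called an {\em $L$-vector} if there
is a projection $P$ onto $\C e$ with $\|x\|=\|Px\|+\|x-Px\|$ for all $x$.

\begin{lem}
Let $e$ and $e'$ be $L$-vectors, and let $P$ be the projection for $e$. If
$Pe'\ne0$, then $e'\in\C e$.
\label{L:L}
\end{lem}

\begin{proof}
Suppose $e=(x+x')/2$ with $\|x\|,\|x'\|\le1$. Then $Px=Px'=e$, and so
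$x=x'=e$. Thus every $L$-vector is an extreme point of the unit ball. Now
$e'=Pe'+(e'-Pe')$, and the norms of the two terms add up to one. Since $e'$ is
extreme, one of the terms is zero.
\end{proof}

A {\em holomorphic family} of M\"obius maps is one given by a holomorphic
invertible $2\times2$ matrix function. We use Nevanlinna's theorem in the
following form; see \cite{Ne}, and \cite{Ta} for multiple nodes.

\begin{thm}
Let $F\in H^\infty(\D)$, $\|F\|<1$. Let $B$ be a Blaschke product whose zeros
do not accumulate at any point of a nonempty open set $O\subset\T$. There is a
holomorphic family $T_z$ on $\D\setminus B^{-1}(0)$ such that
$\cE\mapsto T_z(\cE(z))$ is a bijection of $\cS$ onto
$\cS\cap(F+BH^\infty)$. This family continues holomorphically across $O$, and
$T_t\in\Aut\D$ for $t\in O$.
\label{T:N}
\end{thm}

We recall the reason for the last sentence. Fix $\mu\in O$ and put
$J={\rm diag}(1,-1)$. For finite $B$ the matrix of $T_z$ is \cite{BGR}
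$$
\Theta(z)=I_2-(1-z\bar\mu)\,C(z)P^{-1}C(\mu)^*J .
$$
Here $P=1-W^*W$ and $C(z)x=(x(z),(Wx)(z))^\top$, where $W$ is the Toeplitz
operator with symbol $\bar F$ restricted to $H^2\ominus BH^2$. The matrix
$\Theta$ is $J$-unitary on $\T$, and $\det\Theta=B/B(\mu)$. We have
$$
P\ge1-\|F\|^2,\qquad \|C(z)\|^2\le2\,\frac{1-|B(z)|^2}{1-|z|^2}.
$$
For infinite $B$, the matrices of the partial products therefore form a normal
family near $\D\cup O$. Any limit has the stated properties.

\begin{lem}
A holomorphic family $m_z\in\Aut\D$ on a connected open set is constant.
\label{L:const}
\end{lem}

\begin{proof}
For $|w|=1$ the function $z\mapsto m_z(w)$ is holomorphic and unimodular.
\end{proof}

In Theorem \ref{T:N}, the disk $T_z(\overline\D)$ is the set of values at $z$
of all solutions. Hence $T_z$ is unique up to replacement by $T_z\circ m$ with
a constant $m\in\Aut\D$.

Finally, let $\Omega$ be a finite Riemann surface. We need four classical
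facts; see \cite{Ah,Fi,St}.
\begin{enumerate}
\item[(R1)] The complement $O$ in $\T$ of the limit set of $\Gamma$ has full
measure. The map $\pi$ continues across $O$ and gives a covering
$O\to\partial\Omega=O/\Gamma$.
\item[(R2)] The ideal of Problem \ref{P} is $bH^\infty(\Omega)$, where $b$ is
holomorphic on $\overline\Omega$ and has no zeros on $\partial\Omega$. The
function $b\circ\pi$ is an invertible element of $H^\infty(\D)$ times a
Blaschke product whose zeros do not accumulate on $O$.
\item[(R3)] The Shilov boundary of $H^\infty(\Omega)$ is the maximal ideal
space of $L^\infty(\partial\Omega)$.
\item[(R4)] There is a proper holomorphic map $\psi:\Omega\to\D$.
\end{enumerate}

It is known that an algebra isomorphism
$\alpha:H^\infty(\Omega)\to H^\infty(\Omega')$ between two such surfaces is
composition with a conformal map. Indeed, $\alpha(\psi)$ is nonconstant and has
norm one, so $\lambda=\alpha(\psi)(z')$ lies in $\D$ for each $z'\in\Omega'$.
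The character $a\mapsto\alpha(a)(z')$ annihilates
$(\psi-\lambda)H^\infty(\Omega)$, the ideal of a finite divisor. Hence it is
evaluation at a point $\phi(z')\in\Omega$. The map $\phi$ is continuous and
holomorphic, because $\psi$ is proper and $H^\infty(\Omega)$ separates points
and supplies local coordinates. The same argument applies to $\alpha^{-1}$.

\section{The Kobayashi norm and boundary evaluations}

In this section and the next, $A$, $I$ and $\fS$ are as in Theorem \ref{T:D}.
Fix $f\in\fS$. Consider the polynomial maps $F:\C\to f+I$ with
\begin{equation}
F(0)=f,\qquad\max_{|\zeta|\le1}\|F(\zeta)\|<1.
\label{3.1}
\end{equation}
Their derivatives $F'(0)$ form a bounded, open, convex and balanced subset of
$I$. It is the open unit ball of an equivalent norm $N_f$, the {\em Kobayashi
norm}. Dilating and truncating a Taylor series shows that
\begin{equation}
N_f(F'(0))\le1\quad\mbox{for every holomorphic }F:\D\to\fS\mbox{ with }F(0)=f.
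\label{3.2}
\end{equation}
Hence the derivative of a biholomorphic map is an isometry of Kobayashi norms.
Let $N_f^*$ denote the dual norm. By the Schwarz--Pick lemma,
\begin{equation}
N_f^*(\delta_\xi)\le1-|f(\xi)|^2.
\label{3.3}
\end{equation}

\begin{lem}
For each $\xi\in\partial$, the functional
$e_\xi=\delta_\xi/(1-|f(\xi)|^2)$ is an $L$-vector of $(I^*,N_f^*)$.
\label{L:3.1}
\end{lem}

\begin{proof}
Put $c=f(\xi)$ and $\kappa=1-|c|^2$. Take a net of functions $y_\nu$ satisfying
\eqref{2.1}, with $U_\nu$ shrinking to $\xi$ and $\varepsilon_\nu\to0$. We may
assume that it converges weak$^*$ to some $p\in I^{**}$.

Let $F$ satisfy \eqref{3.1}, let $h=F'(0)$, and let $|a|<1$. Define
$$
\mu(\zeta)=\frac{c+a\zeta}{1+\bar ca\zeta},\qquad
G_\nu(\zeta)=F(\zeta)+\big(\mu(\zeta)-F(\zeta)(\xi)\big)y_\nu.
$$
Choose $r<1$ with $\|F(\zeta)\|\le r$ and $|\mu(\zeta)|\le r$ for
$|\zeta|\le1$. Off $U_\nu$ we have $G_\nu(\zeta)=F(\zeta)+o(1)$. On $U_\nu$ we
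have
$$
G_\nu(\zeta)=(1-y_\nu)F(\zeta)(\xi)+y_\nu\,\mu(\zeta)+o(1).
$$
Both errors are uniform for $|\zeta|\le1$, since $F$ has finitely many
coefficients. By \eqref{2.1}, $\|G_\nu(\zeta)\|\le r+o(1)$. Also
$G_\nu(0)=f$. So \eqref{3.2} gives, eventually,
$$
N_f\big(h-h(\xi)y_\nu+\kappa ay_\nu\big)\le1 .
$$

For $\lambda\in I^*$ put $P\lambda=\langle p,\lambda\rangle\delta_\xi$. This is
a projection, since $\langle p,\delta_\xi\rangle=1$. Apply $\lambda$ to the last
vector, pass to the limit, and take the supremum over $h$ and $a$. We obtain
$$
N_f^*(\lambda-P\lambda)+\kappa\,|\langle p,\lambda\rangle|\le N_f^*(\lambda).
$$
For $\lambda=\delta_\xi$ this gives equality in \eqref{3.3}. The second term on
the left is therefore $N_f^*(P\lambda)$. The reverse inequality is the triangle
inequality.
\end{proof}

To show that there are no other $L$-vectors we pass to the bidual. Let
$\widetilde N_f$ be the Kobayashi norm on $I^{**}$ defined by the algebra
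$A^{**}$, the ideal $I^{**}$ and the same $f$.

\begin{lem}
$\widetilde N_f$ is the bidual norm $N_f^{**}$.
\label{L:3.2}
\end{lem}

\begin{proof}
Let $N_f^{**}(h)\le1$. By Goldstine's theorem, $h$ is a weak$^*$ limit of
vectors $F_\nu'(0)$ with $F_\nu$ as in \eqref{3.1}. Along a subnet all Taylor
coefficients converge weak$^*$. The limit is a holomorphic map
$F:\D\to f+I^{**}$ with $F(0)=f$, $F'(0)=h$ and $\|F(\zeta)\|\le1$. Since
$\|f\|<1$, the Schwarz--Pick lemma gives $\|F(\zeta)\|<1$. Thus
$\widetilde N_f(h)\le1$.

Conversely, let $G:\C\to f+I^{**}$ be a polynomial of degree at most $n$
satisfying \eqref{3.1}. Let $\mathcal P$ be the space of $A$-valued polynomials
of degree at most $n$, with the supremum norm over $\overline\D$. It is the
injective tensor product of $A$ with a finite dimensional space. By local
reflexivity \cite{De}, $\mathcal P^{**}$ is isometrically the corresponding
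space of $A^{**}$-valued polynomials. Let $V\subset\mathcal P$ consist of the
$I$-valued polynomials vanishing at $0$.

Take $\ell\in I^*$, extend it to $A$, and put $\lambda(F)=\ell(F'(0))$ for
$F\in\mathcal P$. The affine space $f+V$ meets the open unit ball of
$\mathcal P$. The Hahn--Banach theorem therefore gives $\lambda_1\in V^\perp$
with
$$
N_f^*(\ell)=\sup\{\re\lambda(F):\ F\in f+V,\ \|F\|<1\}
=\|\lambda-\lambda_1\|+\re\lambda_1(f).
$$
Since $G-f\in V^{\perp\perp}$ and $\|G\|<1$, we get
$\re\langle G'(0),\ell\rangle\le N_f^*(\ell)$. Hence $N_f^{**}(G'(0))\le1$.
\end{proof}

\begin{lem}
Every $L$-vector of $(I^*,N_f^*)$ is a unimodular multiple of $e_\xi$ for some
$\xi\in\partial$.
\label{L:3.3}
\end{lem}

\begin{proof}
Let $\ell$ be an $L$-vector. Its projection has the form
$P\lambda=\langle h,\lambda\rangle\ell$ with $0\ne h\in I^{**}$. By Lemma
\ref{L:3.2}, $\ell$ is also an $L$-vector in the dual of
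$(I^{**},\widetilde N_f)$, with projection $P^{**}\lambda=\lambda(h)\ell$.

Let $\eta\in\Ch A^{**}$ be any point with $h(\eta)\ne0$. Lemma \ref{L:3.1},
applied to $A^{**}$, shows that $e_\eta$ is an $L$-vector. Since
$P^{**}e_\eta\ne0$, Lemma \ref{L:L} gives $e_\eta\in\C\ell$. By \eqref{2.2}
there is exactly one such $\eta$. Let $\xi\in K$ be the restriction of the
character $\eta$ to $A$. Then $\ell$ is a nonzero multiple of $\delta_\xi$ on
$I$. It remains to check that $\xi\in\Ch A$.

For $a\in A$, the element $(a-a(\xi))h$ vanishes on $\Ch A^{**}$, so it is
zero. The functions $a\in C(K)$ with $(a-a(\xi))h=0$ form a closed selfadjoint
algebra. By the Stone--Weierstrass theorem this algebra is all of $C(K)$. Let
$\mu$ be a measure on $K$. Then $\langle h,\mu\rangle=\langle h,a\mu\rangle$
whenever $a(\xi)=1$. Take $0\le a\le1$ with support shrinking to $\xi$. This
gives $\langle h,\mu\rangle=c\,\mu(\{\xi\})$ with a constant $c$, and $c\ne0$
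because $h\ne0$.

Since $h\in A^{**}$, measures orthogonal to $A$ have no mass at $\xi$. So the
point mass is the only representing measure of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:D}$]
Fix $\eta\in\partial'$ and put $\Psi(f)=\Phi(f)(\eta)$. The adjoint of
$d\Phi_f$ is a surjective isometry of the dual Kobayashi norms, so it preserves
$L$-vectors. By Lemmas \ref{L:3.1} and \ref{L:3.3}, there is
$\xi=\xi(f)\in\partial$ with
\begin{equation}
d\Psi_f=c(f)\,\delta_{\xi},\qquad
|c(f)|=\frac{1-|\Psi(f)|^2}{1-|f(\xi)|^2}.
\label{3.4}
\end{equation}
The derivative $d\Psi_f$ is norm continuous in $f$. By \eqref{2.2}, $\xi(f)$ is
locally constant, and hence constant. Call its value $\xi=\tau\eta$.

By \eqref{3.4}, $\Psi$ is constant on each of the convex sets
$\{f\in\fS: f(\xi)=w\}$. These sets are nonempty for all $w\in\D$: they contain
$f_0+(w-f_0(\xi))y$ with $y$ as in \eqref{2.1}, if $U$ and $\varepsilon$ are
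small. Thus $\Psi(f)=m_\eta(f(\xi))$ for a map $m_\eta:\D\to\D$. Restricting
$\Psi$ to complex lines shows that $m_\eta$ is holomorphic. By \eqref{3.4} it
gives equality in the Schwarz--Pick lemma, so $m_\eta\in\Aut\D$.

The same argument applied to $\Phi^{-1}$ gives a map
$\tau':\partial\to\partial'$. Composing the two formulas and using
\eqref{2.2}, we see that $\tau'$ is the inverse of $\tau$.
\end{proof}

For a function $a$ on $\partial$ write $a^\tau=a\circ\tau$. Elements of $I$ are
identified with their restrictions to $\partial$, which preserves norms.

\begin{cor}
Let $f_0'=\Phi(f_0)$. There are functions $u,v$ on $\partial'$, with $u$
nowhere zero, such that
\begin{equation}
m_\eta\big(f_0(\tau\eta)+x\big)=f_0'(\eta)+\frac{u(\eta)x}{1+v(\eta)x}.
\label{3.5}
\end{equation}
They satisfy
\begin{equation}
u\,I^\tau=I',\qquad uv\,(h^\tau)^2\in I'\quad(h\in I),\qquad
a^\tau I'\subset I'\quad(a\in A).
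\label{3.6}
\end{equation}
\label{C:3.4}
\end{cor}

\begin{proof}
Every M\"obius map sending $f_0(\tau\eta)$ to $f_0'(\eta)$ has the form
\eqref{3.5}. Thus
$$
\Phi(f_0+\zeta h)=f_0'+\zeta uh^\tau-\zeta^2uv(h^\tau)^2+\cdots.
$$
The coefficients of $\zeta$ and $\zeta^2$ lie in $I'$, and $d\Phi_{f_0}$ is
onto. This proves the first two relations. The third follows from the first,
because $I$ is an ideal.
\end{proof}

\section{Symmetries and free parametrizations}

A {\em symmetry} of $\fS$ at $f_*$ is a biholomorphic self-map which fixes
$f_*$ and has derivative $-\id$ there.

\begin{thm}
The following conditions are equivalent.
\begin{enumerate}
\item $\fS$ has a free parametrization.
\item $\fS$ has a symmetry at some point $f_*$.
\item For some $f_*\in\fS$, the function $q=\bar f_*/(1-|f_*|^2)$ on $\partial$
satisfies $qh^2\in I$ for all $h\in I$.
\item $\fS$ is biholomorphic to the open unit ball of a Banach space.
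\end{enumerate}
For a symmetry, the map $\tau$ in \eqref{1.5} is the identity.
\label{T:4.1}
\end{thm}

\begin{proof}
Assume (1). The map $\Phi(f)=\Lambda(-\sigma(f))$ fixes $f_*=\Lambda(0)$ and
has derivative $-\id$ there. Cartan's uniqueness theorem holds for bounded
domains in Banach spaces \cite{Di}, and it gives $\Phi\circ\Phi=\id$. So $\Phi$
is a symmetry.

Assume (2), and apply Corollary \ref{C:3.4} with $f_0=f_*$. Then $uh^\tau=-h$
for all $h\in I$. By \eqref{2.2}, $\tau=\id$ and $u=-1$. The automorphism of
$\D$ which fixes $c$ with derivative $-1$ is
$$
c+x\mapsto c-\frac{x}{1-2\bar cx/(1-|c|^2)}.
$$
Hence $v=-2q$, and (3) follows from \eqref{3.6}.

Assume (3). In $\ell^\infty(\partial)$, the maps
$$
h\mapsto\frac{h}{1-qh},\qquad x\mapsto\frac{x}{1+qx}
$$
are mutually inverse biholomorphic maps between the convex domains
$\{\|f_*+h\|<1\}$ and $\{\|x/(1-|f_*|^2)\|<1\}$. By polarization,
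$qh_1h_2\in I$ for $h_1,h_2\in I$. By induction, $q^{n-1}h^n\in I$ for
$h\in I$ and $n\ge 1$. So both maps preserve the closed subspace $I$ near $0$.
By the identity theorem they preserve it everywhere. Thus $\fS$ is
biholomorphic to the unit ball of $I$ in the norm $\|x/(1-|f_*|^2)\|$. This is
(4), and (4) clearly implies (1).
\end{proof}

\section{Problem \ref{P} in several variables}

Let $\Omega\subset\C^d$ be a bounded domain, $d\ge2$, and let
$A=H^\infty(\Omega)$. Choose polynomials $p_1,\ldots,p_r\in I$ whose only
common zeros in $\C^d$ are the nodes. Then $\sum|p_j|$ is bounded below on the
complement in $\Omega$ of small balls about the nodes. By the maximum
principle, the closure of this complement in $K$ contains the Shilov boundary.
So the $p_j$ have no common zero on $\Ch A$, and $\partial=\Ch A$. We identify
elements of $A$ with their restrictions to $\partial$.

\begin{lem}
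Let $a$ be a function on $\partial$ such that $ah^2\in A$ for all $h\in I$.
Then $a\in A$.
\label{L:5.1}
\end{lem}

\begin{proof}
Put $a_j=ap_j^2\in A$. Then $a_ip_j^2=a_jp_i^2$ on $\partial$, and therefore
in $\Omega$. The quotients $a_j/p_j^2$ define a holomorphic function
$\tilde a$ off the nodes, which is bounded outside the small balls. By
Hartogs's theorem $\tilde a\in A$. Finally, $(\tilde a-a)p_j^2=0$ on $\partial$
for all $j$, so $a=\tilde a$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:C}$]
The maps listed in the theorem are clearly biholomorphic. Conversely, let
$\Phi:\fS\to\fS'$ be biholomorphic. By \eqref{3.6} and Lemma \ref{L:5.1} for
$\Omega'$, the map $\alpha(a)=a^\tau$ sends $H^\infty(\Omega)$ into
$H^\infty(\Omega')$. The same argument for $\Phi^{-1}$ shows that $\alpha$ is
an isomorphism. Identify the two algebras by $\alpha$, so that $\tau=\id$.

Now $uI=I'$. Lemma \ref{L:5.1} for $\Omega$ gives $u\in A$, and the same lemma
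for $\Omega'$ gives $1/u\in A$. Hence $I=I'$. The second relation in
\eqref{3.6} then gives $v\in A$. By \eqref{3.5}, the maps $m_\xi$ are
represented by the matrix
$$
\begin{bmatrix}1&f_0'\\0&1\end{bmatrix}
\begin{bmatrix}u&0\\v&1\end{bmatrix}
\begin{bmatrix}1&-f_0\\0&1\end{bmatrix}.
$$
Its entries lie in $A$, and its determinant $u$ is invertible in $A$. Let
$[G_{ij}]$ be its conjugate by the Cayley transform. At each point of
$\partial$, the matrix $[G_{ij}]$ is a scalar multiple of a matrix in
$SL_2({\mathbb R})$. So the functions $G_{ij}G_{i'j'}/u\in A$ are real on
$\partial$.

A function $a\in A$ which is real on $\partial$ is constant. Indeed,
$\|e^{\pm ia}\|=1$, so $a$ is real in $\Omega$. Thus all the products
$G_{ij}G_{i'j'}/u$ are constant. They determine the matrix in
$SL_2({\mathbb R})$ up to sign. Hence $m_\xi=m$ does not depend on $\xi$, and
$\Phi(f)=m\circ\alpha(f)$.

Suppose that $\Omega$ and $\Omega'$ are balls or polydisks. Let
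$\phi:\Omega'\to\C^d$ have as components the images under $\alpha$ of the
coordinate functions. For a nonzero linear function $\ell$, the function
$\ell\circ\phi=\alpha(\ell)$ is nonconstant and has spectrum
$\overline{\ell(\Omega)}$. Its range is open, and so it lies in $\ell(\Omega)$.
By convexity, $\phi(\Omega')\subset\Omega$. In a ball or polydisk, the ideal of
a point $c$ is generated by the components of $z-c$ (see \cite[\S6.6]{Ru} for
the ball). Taking $c=\phi(z')$ gives $\alpha(f)(z')=f(\phi(z'))$. The same
holds for $\alpha^{-1}$, so $\phi$ is biholomorphic.

If the data are constant, then Theorem \ref{T:4.1}(3) holds with a constant
$f_*$. Conversely, let $\Phi$ be a symmetry at $f_*$. Then $\tau=\id$, so
$\Phi(f)=m\circ f$ with $m\ne\id$. Since $m\circ f_*=f_*$, the solution $f_*$
is constant.
\end{proof}

\section{Description of all solutions on a Riemann surface}

From now on $\Omega$ is a finite Riemann surface.

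\begin{lem}
Let $T_z$ be a holomorphic family on the complement of a closed discrete subset
of $\D$. Suppose that $\cE\mapsto T_z(\cE(z))$ is a bijection of $\cS$ onto a
set $\cN\subset\cS$ which is invariant under composition with $\Gamma$. Then
there is a homomorphism $\rho:\Gamma\to\Aut\D$ with
$T_{\gamma(z)}=T_z\circ\rho(\gamma)^{-1}$. The function $T_z(\cE(z))$ is
$\Gamma$-invariant if and only if $\cE\in\cS_\rho$.
\label{L:6.1}
\end{lem}

\begin{proof}
We have $T_z(\overline\D)=\{w(z):w\in\cN\}$. By invariance,
$T_{\gamma(z)}(\overline\D)=T_z(\overline\D)$. So
$T_{\gamma(z)}^{-1}\circ T_z$ is a holomorphic family in $\Aut\D$. By Lemma
\ref{L:const} it is a constant $\rho(\gamma)$. The identity
$$
T_{\gamma_1\gamma_2(z)}=T_{\gamma_2(z)}\,\rho(\gamma_1)^{-1}
=T_z\,\rho(\gamma_2)^{-1}\rho(\gamma_1)^{-1}
$$
shows that $\rho$ is a homomorphism. The last assertion follows from
$T_{\gamma(z)}(\cE(\gamma z))=T_z(\rho(\gamma)^{-1}\cE(\gamma z))$.
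\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:A}$]
Write $I=bH^\infty(\Omega)$ as in (R2). We use the same letter for a function
on $\Omega$ and for its lift to $\D$. The solutions of the lifted problem form
the $\Gamma$-invariant set
$$
\cN=\cS\cap(f_0+bH^\infty(\D)).
$$
Its $\Gamma$-invariant members are the lifts of the solutions of Problem
\ref{P}. Part (1) now follows from Theorem \ref{T:N} and Lemma \ref{L:6.1}.
The proof of part (2) has three steps.

\medskip\noindent
{\bf Step 1:} {\em A pair satisfying \eqref{1.4} gives a biholomorphic map.}
Replace $\pi$ by $\pi\circ\varphi$ and $T_z$ by $T_{\varphi(z)}$. We may then
assume that $\Omega=\Omega'$, $\pi=\pi'$ and $\varphi=\id$. The map
$\cE\mapsto m\circ\cE$ is a bijection of $\cS_\rho$ onto $\cS_{\rho'}$. On
solutions it acts by the family $M_z=T_z'\circ m\circ T_z^{-1}$, which is
$\Gamma$-invariant.

On $O$ this family is continuous, with values in $\Aut\D$. Since $O/\Gamma$ is
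compact, these values lie in a compact subset of $\Aut\D$. Therefore
$f(t)\mapsto M_t(f(t))$ is a biholomorphic self-map of the open unit ball of
$L^\infty(\T)$. It restricts to a biholomorphic map $\fS\to\fS'$.

\medskip\noindent
{\bf Step 2:} {\em Every biholomorphic map is given by a holomorphic family.}
Let $\Phi:\fS\to\fS'$ be biholomorphic, and put $f_0'=\Phi(f_0)$. By (R2) and
(R3), $b$ and $b'$ do not vanish on the Choquet boundaries. So $\partial$ and
$\partial'$ are the full Choquet boundaries.

The third relation in \eqref{3.6} gives $a^\tau b'\in b'H^\infty(\Omega')$, so
$a^\tau\in H^\infty(\Omega')$. Using $\Phi^{-1}$ as well, we see that
$a\mapsto a^\tau$ is an isomorphism. By Section 2 it is induced by a conformal
map, which lifts to some $\varphi\in\Aut\D$ with
$\varphi\Gamma'\varphi^{-1}=\Gamma$. As in Step 1 we may assume that
$\Omega=\Omega'$, $\pi=\pi'$ and $\tau=\id$.

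The other two relations in \eqref{3.6} now give $u=b'u_0/b$ and $v=v_0/b$,
where $u_0$, $1/u_0$ and $v_0$ belong to $H^\infty(\Omega)$. Define, off the
zeros of $bb'$, the holomorphic family
\begin{equation}
M_z\big(f_0(z)+b(z)x\big)=f_0'(z)+\frac{b'(z)u_0(z)x}{1+v_0(z)x}.
\label{6.1}
\end{equation}
On $\partial$ this formula gives the maps $m_\xi$. After clearing denominators,
\eqref{1.5} becomes an identity in $H^\infty(\Omega)$. Hence
$\Phi(f)(z)=M_z(f(z))$ for all $f\in\fS$.

\medskip\noindent
{\bf Step 3:} {\em The family $M_z$ maps all of $\cN$ into $\cN'$.}
Each $m_\xi$ sends a point of modulus at most $\|f_0\|$ to a point of modulus
at most $\|f_0'\|$. So the maps $m_\xi$ lie in a compact set
$\mathcal K\subset\Aut\D$. Formula \eqref{6.1} is continuous on the Shilov
boundary, in which $\partial$ is dense. By (R3) and (R1), $M_t\in\mathcal K$
for almost every $t\in\T$.

Let $w=f_0+bx\in\cN$ with $x\in H^\infty(\D)$. For $0\le r\le1$ the function
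$f_0+rbx$ belongs to $\cS$. Differentiating \eqref{6.1} gives, almost
everywhere on $\T$,
$$
|1+rv_0x|^2=\frac{|(M_t)'(f_0)|}{|(M_t)'(f_0+rbx)|}\ge c^2,
$$
where $c>0$ depends only on $\mathcal K$. Consider the set of $r\in[0,1]$ for
which $1+rv_0x$ is invertible in $H^\infty(\D)$. It is open and contains $0$.
It is also closed, since the inverses have norm at most $1/c$. Thus $1+v_0x$ is
invertible. By \eqref{6.1}, $M_z(w(z))$ belongs to $f_0'+b'H^\infty(\D)$. Its
boundary values have modulus at most one, so it belongs to $\cN'$.

It follows that $M_z(T_z(\overline\D))\subset T_z'(\overline\D)$. The family
associated with $\Phi^{-1}$ is $M_z^{-1}$, because the values $f(z)$,
$f\in\fS$, fill an open set. So equality holds. By Lemma \ref{L:const},
$(T_z')^{-1}\circ M_z\circ T_z$ is a constant $m\in\Aut\D$. Thus $\Phi$ acts on
parameters by $\cE\mapsto m\circ\cE$. Finally, $M_{\gamma(z)}=M_z$ gives
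$\rho'(\gamma)=m\rho(\gamma)m^{-1}$.
\end{proof}

\section{Problems with a free parameter}

\begin{proof}[Proof of Theorem $\ref{T:B}(1)$]
Suppose that $\fS$ has a free parametrization. By Theorem \ref{T:4.1} it has a
symmetry at some point $f_*$, with $\tau=\id$. By Steps 2 and 3 above, the
symmetry acts by $\cE\mapsto m\circ\cE$ with $m\ne\id$. The parameter $\cE_*$ of
$f_*$ satisfies $m\circ\cE_*=\cE_*$, so it is constant. It is not unimodular,
since $T_t\in\Aut\D$ on $O$ and $\|f_*\|<1$. As $\cE_*\in\cS_\rho$, it is a
fixed point of $\rho(\Gamma)$ in $\D$.

Conversely, suppose that there is a fixed point. Replacing $T_z$ by
$T_z\circ m$ moves it to $0$. Then $\rho(\gamma)$ is multiplication by a
character $\chi(\gamma)$. Both $O/\Gamma$ and the group of rotations are
compact. So the maps $T_t$, $t\in O$, lie in a compact subset of $\Aut\D$. As in
Step 1, formula \eqref{1.3} is a biholomorphic map onto $\fS$ from the open
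unit ball of the space of bounded $\chi$-automorphic functions.
\end{proof}

Let $\widehat\Omega$ be the double of $\Omega$, and let $z\mapsto z^*$ be its
reflection.

\begin{lem}
Suppose that $\fS$ has a free parametrization. Then there are $f\in\fS$ and a
divisor $0\le D\le\sum n_iz_i$ such that $f$ extends to a meromorphic function
on $\widehat\Omega$ of degree at most $\deg D$, and
\begin{equation}
f(z_i^*)=1/\overline{f(z_i)}\quad\mbox{for all $z_i$ in the support of $D$}.
\label{7.1}
\end{equation}
\label{L:7.1}
\end{lem}

\begin{proof}
Take $f=f_*$ and $h=b$ in Theorem \ref{T:4.1}(3). Then
$qb\in H^\infty(\Omega)$. By (R3), $\bar f/(1-|f|^2)$ is almost everywhere the
boundary value of a meromorphic function $Q$ on $\Omega$. This function is
bounded near $\partial\Omega$, and its polar divisor $D$ is at most
$\sum n_iz_i$.

The function $1+Qf$ has the real boundary values $1/(1-|f|^2)\ge1$. So it
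continues across $\partial\Omega$ and is at least $1$ there. Consequently
$$
f^\sharp=\frac{Q}{1+Qf}
$$
is meromorphic in $\Omega$ and bounded near $\partial\Omega$, with boundary
values $\bar f$. The formula $f(z^*)=\overline{f^\sharp(z)}$ therefore continues
$f$ meromorphically to $\widehat\Omega$. At a pole of $Q$ we have
$f^\sharp=1/f$, which is \eqref{7.1}.

Let $b_1$ be holomorphic on $\overline\Omega$ with divisor $D$. Then
$f^\sharp$ is the quotient of the holomorphic functions $b_1Q$ and
$b_1(1+Qf)$. By the argument principle, the latter has $\deg D$ zeros in
$\Omega$. So $f$ has at most $\deg D$ poles on $\widehat\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:B}(2),(3)$]
Part (2) is immediate from Lemma \ref{L:7.1}. For part (3), put
$w_i=f_0(z_i)$ and take $f$ and $D$ from the lemma. If $f$ is constant, then
$w_1-w_2=0$. Otherwise let $e=\deg f$ and $n=\deg D$. Then $2\le e\le n$,
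because $\widehat\Omega$ is not a sphere.

The holomorphic maps $\widehat\Omega\to\PP^1$ of degree $e$ form a
quasi-projective variety. Its dimension at $f$ is at most
$h^0(\widehat\Omega,f^*T\PP^1)$; see \cite[Chapter I]{Ko}. This line bundle has
degree $2e$. By the theorems of Riemann--Roch and Clifford,
$$
h^0(\widehat\Omega,f^*T\PP^1)\le\max\{2e-g+1,\ e+1\}\le2n-1 .
$$
Here we used $g\ge2$ and $n\ge2$.

Evaluate such maps at the $2n$ points $z_i,z_i^*$ with $z_i$ in the support of
$D$. Evaluation is a regular map to $(\PP^1)^{2n}$, so its image lies in the
zero set of a nonzero multihomogeneous polynomial. By \eqref{7.1}, our $f$ takes
the values $[w_i:1]$ and $[1:\bar w_i]$ at these points. Hence $(w_i)$ is a zero
of a nonzero polynomial in $w$ and $\bar w$ which depends only on $D$ and $e$.
There are finitely many pairs $(D,e)$. The product of the corresponding
polynomials and $w_1-w_2$ defines the required algebraic set.
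\end{proof}

\section{Boundary interpolation on a Riemann surface}

For $w\in\cS$ and $t\in\T$, let $w_j(t)$ and $d_{w,n}(t)$ denote the
nontangential limits at $t$ of
$$
\frac{w^{(j)}(z)}{j!}\qquad\mbox{and}\qquad
\frac1{(n!)^2}\frac{\partial^{2n}}{\partial z^n\partial\bar z^n}
\frac{1-|w(z)|^2}{1-|z|^2}.
$$
The problem with inequalities studied in \cite{BK} prescribes, at distinct
points $t_1,\ldots,t_k\in\T$ and for integers $n_i\ge0$,
\begin{equation}
w_j(t_i)=c_{i,j}\quad(0\le j\le2n_i),\qquad d_{w,n_i}(t_i)\le\kappa_i.
\label{8.1}
\end{equation}
We use two results from that paper.
\begin{enumerate}
\item[(B1)] The limit $d_{w,n}(t)$ exists and is finite exactly when the
Schwarz--Pick matrix of order $n$ has a nontangential limit at $t$. In that
case $w_0(t),\ldots,w_{2n+1}(t)$ exist. The last diagonal entry of the limit
matrix is $d_{w,n}(t)$, and the other entries are determined by
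$w_0(t),\ldots,w_{2n}(t)$.
\item[(B2)] If \eqref{8.1} has two solutions, then its solutions are given by
\eqref{1.1}, where $s_0,s_1,s_2,s\in\cS$ and $s(0)=0$.
\end{enumerate}
On the surface $\Omega$ we take points $t_i\in O$ with distinct images in
$\partial\Omega$. We ask for the functions $f$ in the closed unit ball of
$H^\infty(\Omega)$ such that $f\circ\pi$ satisfies \eqref{8.1}.

\begin{thm}
If this problem has two solutions, then there are a holomorphic family $T_z$,
defined off a discrete subset of $\D$, and a homomorphism
$\rho:\Gamma\to\Aut\D$ such that \eqref{1.3} gives every solution exactly once.
\end{thm}

\begin{proof}
Let $\cN$ be the set of $w\in\cS$ such that $w\circ\gamma$ satisfies
\eqref{8.1} for all $\gamma\in\Gamma$. This set is $\Gamma$-invariant, and its
invariant members are the lifts of the solutions.

Since $1-|\gamma(z)|^2=|\gamma'(z)|(1-|z|^2)$, the Schwarz--Pick matrices of
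$w\circ\gamma$ at $z$ and of $w$ at $\gamma(z)$ are congruent. The congruence is
given by an invertible lower triangular matrix which is continuous on
$\overline\D$ and independent of $w$. By (B1) and the chain rule, the conditions
\eqref{8.1} on $w\circ\gamma$ are equivalent to conditions of the same form on
$w$ at the points $\gamma(t_i)$. By (R1), all these points are distinct.

Exhaust $\Gamma$ by increasing finite sets $\Gamma_n$. Define $\cN_n$ like
$\cN$, using only $\gamma\in\Gamma_n$. By (B2), $\cN_n$ is given by
\eqref{1.1} with Schur class coefficients and $|s(z)|\le|z|$. In particular,
$\cN_n$ is compact under locally uniform convergence. Pass to a subsequence
along which the coefficients converge, and define $T_z$ by their limits.

For $\cE\in\cS$, the function $T_z(\cE(z))$ is a limit of members of the
decreasing compact sets $\cN_n$. So it belongs to $\cN$. Conversely, each
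$w\in\cN$ has a parameter $\cE_n$ with respect to $\cN_n$. Any limit point
$\cE$ of these parameters satisfies $w(z)=T_z(\cE(z))$.

Since $\cN$ has two elements, the limit coefficient $s_1s_2$ is not identically
zero. Thus $T_z$ is a holomorphic family off the zeros of $s_1s_2$, and it maps
$\cS$ bijectively onto $\cN$. Lemma \ref{L:6.1} completes the proof.
\end{proof}

\bigskip
MSC: 30E05, 32A38, 46G20, 46J10, 47A57

\end{document}
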